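\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calX}{\mathcal X}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Finiteness for dynatomic specializations]{A short proof of the finiteness theorem for specializations of dynatomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi_n(t,x)$ be the $n^{\text{th}}$ dynatomic polynomial of $x^2+t$, and let $E_n$ be the set of rational numbers $c$ at which the specialization $t\mapsto c$ changes its Galois group. Krumm proved that $E_n$ is finite for $n\in\{5,6,7,9\}$ by listing the maximal subgroups of the generic Galois group on a computer and treating the corresponding curves one by one. We give a short proof that needs neither a computer nor a list of subgroups: the genera of the curves are bounded all at once by comparing the number of branch points with the size of a generating set. The argument extends to show that $E_n$ is finite for every $n\ge5$.
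\end{abstract}

\maketitle

\section{Introduction}

For $c\in\Q$ let $\phi_c(x)=x^2+c$. A point has \emph{period} $n$ under $\phi_c$ if it first returns to itself after $n$ iterations. Flynn, Poonen and Schaefer \cite{fps} conjectured that a rational point never has period greater than 3, and one may ask more broadly how the Galois group of $\Q$ acts on the points of period $n$. These points are roots of $\Phi_n(c,x)$, where $\phi(x)=x^2+t$ and
\[\Phi_n(t,x)=\prod_{d|n}\left(\phi^d(x)-x\right)^{\mu(n/d)}\in\Z[t,x]\]
is the $n^{\text{th}}$ \emph{dynatomic polynomial}. Write $G_n$ for the Galois group of $\Phi_n$ over $\Q(t)$ and $G_{n,c}$ for that of $\Phi_n(c,x)$ over $\Q$, and put
\[E_n=\{c\in\Q\mid G_{n,c}\not\cong G_n\}.\]
Bousch \cite{bousch} showed that $G_n\cong(\Z/n\Z)\wr S_r$, where $rn=\deg_x\Phi_n$.

Hilbert's irreducibility theorem says that $E_n$ is thin. It is nonetheless infinite for $n=3$ and $n=4$, by results of Morton \cite{morton3} and Krumm \cite{krumm4}. In \cite[Thm.~1.4]{krumm} Krumm proved that $E_n$ is finite for $n\in\{5,6,7,9\}$, and he suggested on empirical grounds that this holds for all $n>4$. Our purpose is to give a simple proof of his theorem. The proof covers the other periods as well.

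\begin{thm}\label{main_thm}
For every $n\ge5$, the set $E_n$ is finite.
\end{thm}

As in \cite{krumm}, there is a consequence for $p$-adic periodic points. Let $T_{n,c}$ be the set of primes $p$ for which $\Q_p$ contains no point of period $n$ under $\phi_c$.

\begin{thm}\label{density_thm}
Fix $n\ge5$. For all but finitely many $c\in\Q$, the Dirichlet density of $T_{n,c}$ is $\sum_{k=0}^r(-1/n)^k/k!$.
\end{thm}

This contains the bounds of \cite[Thm.~1.5]{krumm}. For $n=5$, Panraksa \cite{panraksa} has recently obtained the lower bound $1/3$ with no exceptional $c$.

The proof of Theorem \ref{main_thm} starts from the same published results as Krumm's: the theorems of Bousch and Faltings, and the ramification data of Morton and Vivaldi. It also uses the same standard reduction, after which one has to show that the curve attached to each maximal subgroup $M<G_n$ has genus at least 2. Krumm does this by computing the maximal subgroups in \textsc{Magma}, and then computing double cosets (for $n=5,6$) or intersections with conjugacy classes (for $n=7,9$). We know of no other proof in the literature.

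We replace these computations by one observation. The group $G_n$ is generated by $r-1$ conjugate elements that swap two cycles of $\phi$, together with one element that rotates a cycle. Because these $r$ elements act transitively on $G_n/M$, any $r$ branch points with this monodromy contribute at least $|G_n:M|-1$ to the Riemann--Hurwitz formula. For $n\ge5$ there are enough branch points to form two such sets. Together they cancel the negative term in the formula, and the branch points left over bound the genus from below.

Inserting lower bounds for the index of a permutation into the Riemann--Hurwitz formula is a standard method in the study of monodromy groups \cite{gt,gs}, and deriving such bounds from generation by conjugates is a familiar device in the theory of permutation groups. Kadets and Neftin \cite{kn} use much deeper index bounds, which depend on the classification of finite simple groups, to prove finiteness results in Hilbert's theorem for covers with many branch points. Our point is that the most elementary bound suffices for dynatomic polynomials.

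The reduction to curves is recalled in \S\ref{prelim_section} and the ramification data in \S\ref{ram_section}. In \S\ref{action_section} we identify the inertia groups and prove the index bound. In \S\ref{genus_section} we prove Theorem \ref{main_thm} for all $n\ne8$, which includes Krumm's theorem. When $n=8$ a curve of genus one appears, and it is treated in \S\ref{eight_section}. Theorem \ref{density_thm} is deduced in \S\ref{density_section}. No result of \cite{krumm} is used.

\section{Preliminaries}\label{prelim_section}

Fix $n\ge5$. Let $S$ be a splitting field of $\Phi_n$ over $\Q(t)$, and let $G=G_n=\Gal(S/\Q(t))$.

\begin{thm}[{Bousch \cite[Chap.~3, Thms.~1 and 3]{bousch}}]\label{bousch_thm}
The polynomial $\Phi_n$ is irreducible over $\C(t)$, and $\phi$ permutes its roots in $r$ cycles $C_1,\ldots,C_r$ of length $n$. Its Galois group over $\C(t)$ consists of all permutations of the roots that commute with $\phi$.
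\end{thm}

The group $G$ contains the Galois group over $\C(t)$ and commutes with $\phi$, so the two groups coincide. Hence the fixed field of a subgroup $H\le G$ is the function field of a geometrically irreducible smooth projective curve $\calX_H$ over $\Q$. The map $t:\calX_H\to\PP^1$ is a cover whose monodromy over $\C$ is the action of $G$ on $G/H$.

The following reduction is standard; compare \cite[\S3.3]{serre} and \cite[\S2]{krumm}.

\begin{lem}\label{reduction_lem}
If $\calX_M(\Q)$ is finite for every maximal subgroup $M<G$, then $E_n$ is finite.
\end{lem}
\begin{proof}
Discard the finitely many $c$ for which $\Phi_n(c,x)$ has a repeated root. For any other $c\in\Q$, the group $G_{n,c}$ is isomorphic, as a permutation group, to a decomposition group $D\le G$ over $t=c$ \cite[Chap.~VII, Thm.~2.9]{lang}. The curve $\calX_D$ has a rational point over $c$. If $c\in E_n$, then $D$ lies in a maximal subgroup $M$, and so $c\in t(\calX_M(\Q))$.
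\end{proof}

For each $p\in\PP^1(\C)$, choose a generator $\gamma_p\in G$ of an inertia group over $p$. Recall that the points of $\calX_H(\C)$ over $p$ correspond to the orbits of $\gamma_p$ on $G/H$, and that their ramification indices are the lengths of these orbits. With $m=|G:H|$, define the \emph{index} of $\sigma\in G$ on $G/H$ by
\[\ind(\sigma)=m-\#\{\text{orbits of $\sigma$ on $G/H$}\}.\]
This depends only on the conjugacy class of the group $\langle\sigma\rangle$, and it is positive unless $\sigma$ acts trivially on $G/H$. The Riemann--Hurwitz formula for the genus $g$ of $\calX_H$ reads
\begin{equation}\label{RH}
2g+2(m-1)=\sum_{p\in\PP^1(\C)}\ind(\gamma_p).
\end{equation}

\section{Ramification data}\label{ram_section}

Let $Y_1$ be the smooth projective model over $\C$ of the curve $\Phi_n(t,x)=0$, and let $Y_0$ be its quotient by the automorphism $(t,x)\mapsto(t,\phi(x))$. As covers of the $t$-line, they correspond to the actions of $G$ on the roots of $\Phi_n$ and on the cycles $C_1,\ldots,C_r$, respectively.

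Let $\nu(d)=\frac12\deg_x\Phi_d$, so that $\sum_{e|d}\nu(e)=2^{d-1}$ and $rn=2\nu(n)$. Writing $\varphi$ for Euler's function, define
\[N_d=\nu(d)\varphi(n/d)\quad(d|n,\ d<n),\qquad N_n=\nu(n)-\sum_{d|n,\ d<n}N_d.\]
In particular $N_1=\varphi(n)$.

\begin{thm}[Morton, Morton--Vivaldi]\label{morton_thm}
The finite branch points of $Y_1\to\PP^1$ form a disjoint union of sets $R_{n,d}$, indexed by the divisors $d$ of $n$, such that $\#R_{n,d}=N_d$ and the following hold.
\begin{enumerate}
\item[(a)] Over a point of $R_{n,d}$ with $d<n$, the curve $Y_1$ has exactly $d$ ramified points, each of ramification index $n/d$.
\item[(b)] Over a point of $R_{n,n}$ it has exactly $n$ ramified points, each of ramification index $2$. The cover $Y_0\to\PP^1$ is also branched there.
\item[(c)] Every point of $Y_1$ over $\infty$ has ramification index $2$.
\end{enumerate}
\end{thm}

The ramification is determined in \cite[Props.~9 and 10]{morton} and their proofs, and the cardinalities in \cite[Prop.~3.2 and Cor.~3.3]{mv}. These results are collected in \cite[\S\S3.4--3.6]{dkoprw}. The set $R_{n,1}$ is by definition the set of $c\in\C$ for which $\phi_c$ has a fixed point whose multiplier is a primitive $n^{\text{th}}$ root of unity; we use this only in \S\ref{eight_section}.

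The formulas above give the following values.
\[\begin{array}{c|ccccc}
n&5&6&7&8&9\\\hline
r&6&9&18&30&56\\
N_n&11&20&57&108&240
\end{array}\]

\begin{lem}\label{count_lem}
If $n\ge6$, then $N_n>2r$.
\end{lem}
\begin{proof}
For $n\le9$, which is all that Krumm's theorem requires, see the table. Let $n\ge10$ and put $h=2^{n/2}$, so that $h>2n+2$. A proper divisor $d$ of $n$ satisfies $d\le n/2$ and $\nu(d)\le2^{d-1}$. It follows that $\nu(n)>h^2/2-h$, and that $N_d\le(n/2)(2^d/d)\le h$. Since $2r=4\nu(n)/n\le\nu(n)/2$, we obtain
\[N_n-2r\ge\frac{\nu(n)}2-\frac{nh}2>\frac h4(h-2-2n)>0.\qedhere\]
\end{proof}

\section{The action of the Galois group}\label{action_section}

By Theorem \ref{bousch_thm}, an element of $G$ is specified by the images of one root from each cycle, and these images may be any $r$ roots lying in distinct cycles. The action on the cycles gives a surjection $G\to S_r$. Its kernel is generated by the \emph{rotations} $\rho_1,\ldots,\rho_r$, where $\rho_i$ acts as $\phi$ on $C_i$ and fixes all other roots. If $\sigma(C_i)=C_j$, then $\sigma\rho_i\sigma^{-1}=\rho_j$. We write $\rho=\rho_1$.

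A \emph{swap} is an involution in $G$ that interchanges two cycles and fixes all roots outside them. Thus the swaps are the permutations $\phi^k(\alpha)\leftrightarrow\phi^k(\beta)$, $0\le k<n$, where $\alpha$ and $\beta$ are roots in different cycles. As $G$ is transitive on such pairs $(\alpha,\beta)$, all swaps are conjugate.

\begin{lem}\label{inertia_lem}
If $p\in R_{n,d}$ with $d<n$, then $\langle\gamma_p\rangle$ is conjugate to $\langle\rho^d\rangle$. If $p\in R_{n,n}$, then $\gamma_p$ is a swap.
\end{lem}
\begin{proof}
Since $\gamma_p$ commutes with $\phi$, the roots that it moves form a union of cycles. In the first case, Theorem \ref{morton_thm}(a) shows that $\gamma_p$ has order $n/d$ and moves exactly $n$ roots. It is therefore a power of some $\rho_i$, and it generates $\langle\rho_i^d\rangle$. In the second case, Theorem \ref{morton_thm}(b) shows that $\gamma_p$ is an involution moving the roots of exactly two cycles. It interchanges these cycles because $Y_0$ is branched over $p$.
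\end{proof}

The next lemma replaces all computation with subgroups of $G$.

\begin{lem}\label{key_lem}
Let $H\le G$ have index $m$. If the images of $\sigma_1,\ldots,\sigma_k\in G$ generate $S_r$, then the indices on $G/H$ satisfy
\[m-1\le\ind(\rho)+\ind(\sigma_1)+\cdots+\ind(\sigma_k).\]
\end{lem}
\begin{proof}
The group $\langle\rho,\sigma_1,\ldots,\sigma_k\rangle$ maps onto $S_r$, so it contains all the conjugates $\rho_i$ of $\rho$, and hence equals $G$. For each generator $\sigma$ in this list, join the points of every $\sigma$-orbit on $G/H$ by a path. This takes $\ind(\sigma)$ edges. The union of all the paths is a connected graph on $m$ vertices, because $G$ is transitive on $G/H$. It therefore has at least $m-1$ edges.
\end{proof}

\section{Genus bounds}\label{genus_section}

\begin{prop}\label{genus_prop}
Let $n\ge5$ and let $M$ be a maximal subgroup of $G$. Then $\calX_M$ has genus at least $2$, unless $n=8$ and $M$ is a subgroup of index $2$ containing all swaps.
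\end{prop}
\begin{proof}
Let $g$ be the genus and $m=|G:M|$. It suffices to show that $2g\ge3$. Let $a$ be the index of a swap on $G/M$, and put $b=\ind(\rho)$ and $e=\ind(\gamma_\infty)$. Keeping in \eqref{RH} only the points of $R_{n,n}$, the points of $R_{n,1}$, and $\infty$, we get from Lemma \ref{inertia_lem} that
\begin{equation}\label{lower}
2g+2(m-1)\ge N_na+\varphi(n)b+e.
\end{equation}
Since $S_r$ is generated by $r-1$ transpositions, each of which is the image of a swap, Lemma \ref{key_lem} gives
\begin{equation}\label{upper}
m-1\le(r-1)a+b.
\end{equation}

\smallskip\noindent\emph{Case 1: $a>0$ and $n\ge6$.} By \eqref{lower}, \eqref{upper} and Lemma \ref{count_lem},
\[2g\ge(N_n-2r+2)a+(\varphi(n)-2)b\ge3.\]

\smallskip\noindent\emph{Case 2: $a>0$ and $n=5$.} By Theorem \ref{morton_thm}(c), $\gamma_\infty$ is an involution fixing no root, so it preserves no cycle of length 5. Number the six cycles so that it induces $(1\,5)(2\,6)(3\,4)$. This permutation conjugates $(2\,3)$ to $(4\,6)$ and $(1\,2)$ to $(5\,6)$, so together with $(1\,2)$, $(2\,3)$, $(3\,4)$ it generates $S_6$. Lemma \ref{key_lem} gives $m-1\le3a+b+e$. Combining this with \eqref{lower} and \eqref{upper}, we find
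\[2g\ge(11a+4b+e)-(5a+b)-(3a+b+e)=3a+2b\ge3.\]

\smallskip\noindent\emph{Case 3: $a=0$.} The swaps act trivially on $G/M$, and together with $\rho$ they generate $G$. Hence $M$ is normal, and $G/M$ is a cyclic group generated by $\rho$. Its order $m$ divides $n$, and is prime because $M$ is maximal. If $d|n$ and $m\nmid d$, then $\ind(\rho^d)=m-1$. Thus \eqref{RH} and Lemma \ref{inertia_lem} give
\[2g\ge(s-2)(m-1),\qquad\text{where }s=\sum_{d|n,\ m\nmid d}N_d.\]
If $m\ge3$, we need $s\ge4$. For $n\ne6$ we have $s\ge N_1=\varphi(n)\ge4$, and for $n=6$ we have $s=N_1+N_2=4$. If $m=2$, we need $s\ge5$. When $n$ has an odd prime factor $\ell$, we have $N_\ell\ge\nu(\ell)=2^{\ell-1}-1\ge3$, so $s\ge N_1+N_\ell\ge5$. Otherwise $n$ is a power of 2 and $s=n/2$, which is at least 8 unless $n=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm} for $n\ne8$]
A curve of genus at least 2 over $\Q$ has finitely many rational points, by Faltings's theorem \cite{faltings}. Now apply Proposition \ref{genus_prop} and Lemma \ref{reduction_lem}.
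\end{proof}

\section{The case $n=8$}\label{eight_section}

By the same argument, the following proposition completes the proof of Theorem \ref{main_thm}. We use the fact that the elliptic curve
\begin{equation}\label{elliptic}
v^2=w^3-w^2-4w+4
\end{equation}
has rank 0 over $\Q$. It is the curve 24A1 in \cite[Table 1]{cremona}, a model of the classical modular curve $X_0(24)$.

\begin{prop}
Let $n=8$, and let $M<G$ be a subgroup of index $2$ containing all swaps. Then $\calX_M$ is isomorphic over $\Q$ to the curve \eqref{elliptic}. In particular, $\calX_M(\Q)$ is finite.
\end{prop}
\begin{proof}
We have $\rho\notin M$ and $\rho^2\in M$. By Theorem \ref{morton_thm} and Lemma \ref{inertia_lem}, the set of finite branch points of the double cover $\calX_M\to\PP^1$ is $R_{8,1}$. A fixed point of $\phi_c$ with multiplier $\zeta$ equals $\zeta/2$, so this set is given by $4c=2\zeta-\zeta^2$ with $\zeta^4=-1$. Put $u=4t$ and
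\begin{align*}
f(u)=\prod_{\zeta^4=-1}(u-2\zeta+\zeta^2)&=\bigl((u+i)^2-4i\bigr)\bigl((u-i)^2+4i\bigr)\\
&=(u^2+1)^2-16(u-1).
\end{align*}
Then $\calX_M$ has an equation $y^2=\kappa f(u)$ with $\kappa\in\Q^\ast$.

To determine $\kappa$ we expand the periodic points at infinity, as in \cite[Prop.~10]{morton}. Embed $\Q(t)$ in $\Q((q))$ by $t=-q^{-2}$. With $x_j=z_j/q$, the system $\phi(x_j)=x_{j+1}$, for $j\in\Z/8\Z$, becomes $z_j^2-1=qz_{j+1}$. Modulo $q$ it has the $2^8$ solutions $(\pm1,\ldots,\pm1)$, and its Jacobian matrix is invertible at each of them. By Hensel's lemma they lift to $\Q[[q]]$. A solution is determined by $x_0$, so $\phi^8(x)-x$ has $2^8$ distinct roots in $\Q((q))$, and $S$ embeds in $\Q((q))$ over $\Q(t)$. Therefore $\kappa f(u)=256\kappa q^{-8}+\cdots$ is a square in $\Q((q))$. So $\kappa$ is a square in $\Q$, and we may take $\kappa=1$.

Finally, put $w=(u^2+1-y)/2$ and $v=uw-2$. The equation $y^2=f(u)$ says that $w(u^2+1-w)=4(u-1)$, or $wu^2-4u=w^2-w-4$. Hence
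\[v^2=w(wu^2-4u)+4=w^3-w^2-4w+4.\]
This map is birational, with inverse $u=(v+2)/w$, $y=u^2+1-2w$.
\end{proof}

\section{Density results}\label{density_section}

\begin{proof}[Proof of Theorem \ref{density_thm}]
Exclude the finite set $E_n$ and the finitely many $c$ for which $\phi_c^n(x)-x$ has a repeated root. For the remaining $c$, the roots of $\Phi_n(c,x)$ are exactly the points of period $n$, and $G_{n,c}$ is isomorphic to $G$ as a permutation group, as in the proof of Lemma \ref{reduction_lem}. By Chebotarev's theorem, the density of $T_{n,c}$ is the proportion of elements of $G$ that fix no root.

An element that fixes a root fixes its cycle pointwise. The proportion of elements fixing $k$ given cycles pointwise is $(r-k)!/(n^kr!)$. By inclusion--exclusion, the density is
\[\sum_{k=0}^r(-1)^k\binom rk\frac{(r-k)!}{n^kr!}=\sum_{k=0}^r\frac{(-1/n)^k}{k!}.\qedhere\]
\end{proof}

This alternating sum is at least $1-\frac1n+\frac1{2n^2}-\frac1{6n^3}$. For $n=5,6,7,9$ it therefore exceeds $0.81$, $0.84$, $0.86$, $0.89$, respectively, which are the bounds in \cite{krumm}.

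\end{document}
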